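\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fw}{{\mathfrak w}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rems}[theo]{\sc Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Dense and nondense orbits]{Simultaneous dense and nondense orbits without measure rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Einsiedler and Tseng proved that, for suitable pairs of commuting toral automorphisms, the points whose orbit is nondense for one map and dense for the other form a set of full Hausdorff dimension. We give a short elementary proof: every point of the torus can be moved into this set by a translation taken from a fixed set of arbitrarily small dimension. The same proof gives full dimension for endomorphisms, and a variant recovers their theorem for compact homogeneous spaces.
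\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

For a continuous map $f$ of a compact manifold $X$, write $D(f)$ for the set of points whose orbit is dense and $ND(f)$ for its complement. Orbits are two-sided when $f$ is invertible and one-sided otherwise. For many maps with some hyperbolicity, $D(f)$ has full measure while $ND(f)$ still has full Hausdorff dimension (see \cite{Da,KM,Ur}). These two facts say nothing about $ND(f)\cap D(\tilde f)$ for a second map $\tilde f$, and this intersection is empty when $\tilde f=f$.

Bergelson, Einsiedler and Tseng \cite{BET} showed that it has full dimension for two classes of commuting algebraic maps. They pass from dimension to entropy, apply the variational principle and the measure rigidity theorems of \cite{EK,EL}, and return to dimension through the Ledrappier--Young formula \cite{LY} and Marstrand's slicing theorem. The purpose of this paper is to prove their results without any of these tools. On the torus we need only linear algebra, Weyl's criterion, weak-$*$ compactness and Baire's theorem. Even the full dimension of $ND(f)$ is obtained along the way.

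We identify epimorphisms of $\TT^d=\RR^d/\ZZ^d$ with nonsingular integer matrices, and call one \textit{hyperbolic} if no eigenvalue has modulus one. A commuting pair $T,S$ has a \textit{rank-one factor} if some surjective homomorphism $\TT^d\to\TT^{d'}$, $d'\geq1$, intertwines it with a pair $T',S'$ generating a virtually cyclic subgroup of $\operatorname{GL}(d',\QQ)$. Hausdorff dimension is denoted by $\dim$.

The statements below are numbered as in \cite{BET}. The first is the main theorem.

\begin{theo}\label{thmAut}
Suppose that $T$ and $S$ are commuting automorphisms of $\TT^d$ with no rank-one factor, and that $T$ is hyperbolic. Then $\dim\bigl(ND(T)\cap D(S)\bigr)=d$.
\end{theo}

\begin{coro}\label{coroAut}
For a hyperbolic automorphism $T$, the set $ND(T)\cap\bigcap_S D(S)$ has dimension $d$, where $S$ runs over all automorphisms allowed in Theorem~\ref{thmAut}.
\end{coro}

For epimorphisms, \cite{BET} assumes that both maps are hyperbolic and obtains the dimension of the unstable manifold of $T$ as a lower bound. Our proof of Theorem~\ref{thmAut} gives more.

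\begin{theo}\label{thmEnd}
Suppose that $T$ and $S$ are commuting epimorphisms of $\TT^d$, $d\geq1$, with no rank-one factor, and that $T$ is hyperbolic. Then $\dim\bigl(ND(T)\cap D(S)\bigr)=d$.
\end{theo}

The second class of maps consists of translations on homogeneous spaces.

\begin{theo}\label{thmLie}
Let $\Gamma$ be a cocompact lattice in a connected semisimple Lie group $G$ whose simple factors all have $\RR$-rank at least two. Let $a=\exp H$ and $b=\exp K$ act on $X=G/\Gamma$, where $H$ and $K$ lie in a maximal $\RR$-diagonalizable subalgebra of the Lie algebra $\g$ and have linearly independent components in each simple ideal.\footnote{Inversion identifies this with the right action on $\Gamma\backslash G$ used in \cite{BET}. Elements of a disconnected diagonal subgroup are also covered. The square of such an element is an exponential times a central element, and the center acts on $X$ through a finite group \cite[Chapter~V]{Ra}. Passing to powers does not change $ND(a)$ or $D(b)$, by the observation following Lemma~\ref{lemmHoro}.} Then $\dim\bigl(ND(a)\cap D(b)\bigr)=\dim X$.
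\end{theo}

\begin{coro}\label{coroLie}
Let $\mathcal B$ be a countable set of elements $b$, each forming with $a$ a pair as in Theorem~\ref{thmLie}. Then $ND(a)\cap\bigcap_{b\in\mathcal B}D(b)$ has dimension $\dim X$.
\end{coro}

\begin{rems}
The proof in \cite{BET} shows that $D(S)$ has full measure for every ergodic $T$-invariant measure of nearly maximal entropy, a statement in the spirit of Host's theorem \cite{Host}. Hochman \cite[Theorem~1.9]{Ho2} recently obtained this for all nonatomic ergodic measures, provided that the action is totally irreducible and $S$ is expanding or a hyperbolic automorphism. His proof uses entropy and a Host-type theorem. We neither use nor recover these statements about general invariant measures. One explicit measure of small dimension suffices for us, because we use all of its translates.

Several ingredients are classical. Estimating a product of cosines along the powers of a second base is the method of Cassels \cite{Ca} and Schmidt \cite{Sch1} for normal numbers; for normality with respect to commuting matrices see \cite{Sch2,BM}. Series of homoclinic points are a standard way to code toral automorphisms \cite{Ver,LS}. Lemma~\ref{lemmDigits} is a soft relative of the theorem of Senge and Straus \cite{SS} on digits in two bases, and its first step is an argument of Pisot \cite{Pi}. The compact quotient in its proof plays the role of the irrational rotation in proofs of Host's theorem such as \cite{Ho1}. Keeping an orbit out of a ball one scale at a time is familiar from Schmidt's game \cite{Sch3}.

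The simplification comes from two observations. Full dimension follows once every point can be corrected within a set of small dimension. And the Fourier decay needed for the correction follows from the absence of periodic points in a certain countable set, so that reducible actions, Jordan blocks and neutral directions of $S$ need no separate treatment.
\end{rems}

\subsection{Organization of this paper}
The toral results are proved in two steps. In Section~\ref{secDigits} we make the $S$-orbit of an arbitrary point dense by adding digits at the even multiples of a large integer $N$. In Section~\ref{secDim} we use the odd multiples to keep the $T$-orbit away from $0$, and read off the dimension. Section~\ref{secLie} treats homogeneous spaces and is not needed for the torus.

\section{Random digits give Haar measure}\label{secDigits}

Fix a hyperbolic epimorphism $T$ of $\TT^d$. Let $\cS$ be the countable set of epimorphisms $S$ that commute with $T$ and satisfy
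\begin{equation}\label{eqnIndep}
\det(S^i-T^j)\neq0\qquad\text{for all integers } i\geq1 \text{ and } j.
\end{equation}
Every $S$ in Theorems~\ref{thmAut} and~\ref{thmEnd} belongs to $\cS$. Indeed, if the determinant vanishes, then the integer row vectors $q$ with $qS^i=qT^j$ form a nonzero group preserved by $T$ and $S$. A basis of this group defines a surjection $\TT^d\to\TT^{d'}$, and the induced maps satisfy $(S')^i=(T')^j$. This is a rank-one factor.

\subsection{Homoclinic digits}
We write $|\cdot|$ for the Euclidean norm and its operator norm, and $\|\cdot\|$ for the distance to the nearest integer vector. Let $P$ be the projection onto the unstable subspace of $T$ along the stable subspace. It is a polynomial in $T$, so it commutes with every $S\in\cS$. There are $C>0$ and $0<\theta<1$ with
\[
|T^{-n}P|\leq C\theta^n\quad\text{and}\quad |T^n(I-P)|\leq C\theta^n\qquad(n\geq0).
\]
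If $u\in\ZZ^d$ and $n\geq0$, then $T^nPu\equiv-T^n(I-P)u$ modulo $\ZZ^d$. Hence
\begin{equation}\label{eqnHomoclinic}
\|T^nPu\|\leq C|u|\,\theta^{|n|}\qquad(u\in\ZZ^d,\ n\in\ZZ).
\end{equation}
We also note that
\begin{equation}\label{eqnRational}
qP\neq0\quad\text{for every nonzero row vector } q\in\QQ^d.
\end{equation}
Otherwise the nonzero vectors $qT^n$, $n\geq0$, would tend to $0$ while having a common denominator.

Fix $N\geq1$ and put $A=T^{2N}$. Let $\Omega$ be the compact space of sequences $\omega=(\omega_n)_{n\in\ZZ}$ with $\omega_n\in\{0,1\}^d$, and define
\[
z(\omega)=\sum_{n\in\ZZ}A^nP\omega_n\in\TT^d.
\]
In such series each term is computed in $\RR^d$ and then reduced modulo $\ZZ^d$. By \eqref{eqnHomoclinic} the series converges uniformly, so $z$ is continuous.

\begin{prop}\label{propDense}
For every $x\in\TT^d$ there is $\omega\in\Omega$ such that $x+z(\omega)$ has a dense forward orbit under every $S\in\cS$.
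\end{prop}

\subsection{Proof of Proposition~\ref{propDense}}
Let $V$ be the space of real row vectors $w$ with $wP=w$. For $w\in V$ put
\[
\ell(w)=\sum_{n\in\ZZ}\|wA^n\|^2\in[0,\infty].
\]
This is a substitute for the number of nonzero digits of $w$ in base $A$.

\begin{lemm}\label{lemmDigits}
Let $S\in\cS$, $w_0\in V\setminus\{0\}$ and $R>0$. The integers $m\geq0$ with $\ell(w_0S^m)\leq R$ form a set of density zero.
\end{lemm}

\begin{proof}
We first show that if $\ell(w)<\infty$, then $w=qP$ for some $q\in\QQ^d$. Write $wA^n=q_n+r_n$, where $q_n\in\ZZ^d$ and $r_n\to0$ as $n\to+\infty$. The integer vectors $q_{n+1}-q_nA=r_nA-r_{n+1}$ tend to $0$, so they eventually vanish. Thus $q_n=qA^n$ for some $q\in\QQ^d$ and all large $n$. Then $w-qP=(w-q)P=r_nA^{-n}P\to0$, so $w=qP$.

Now let $\mathcal Y$ be the quotient of $V\setminus\{0\}$ by the powers of $A$. In a suitable norm, $A$ expands all vectors of $V$ by at least a fixed factor greater than one. The action is therefore free and properly discontinuous, and every orbit meets a fixed compact shell. So $\mathcal Y$ is a compact manifold, on which $S$ acts as a homeomorphism. The function $\ell$ is $A$-invariant and lower semicontinuous, so
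\[
\mathcal K=\{[w]\in\mathcal Y\mid\ell(w)\leq R\}
\]
is closed. By the first paragraph it is countable. It also contains no periodic point of $S$. Indeed, if $w=qP$ and $wS^i=wA^j$ with $i\geq1$, then $q(S^i-A^j)P=0$, and \eqref{eqnRational} and \eqref{eqnIndep} give $q=0$.

An atom of an $S$-invariant probability measure is periodic, so every such measure on $\mathcal Y$ gives $\mathcal K$ mass zero. This applies to every weak-$*$ limit point of the measures
\[
\sigma_M=\frac1M\sum_{m=0}^{M-1}\delta_{[w_0S^m]}.
\]
As $\mathcal K$ is closed, it follows that $\sigma_M(\mathcal K)\to0$.
\end{proof}

Fix $x\in\TT^d$, $S\in\cS$ and a nonempty open set $U\subset\TT^d$. We claim that the open set
\[
\Omega(S,U)=\{\omega\in\Omega\mid S^m(x+z(\omega))\in U\text{ for some }m\geq0\}
\]
is dense in $\Omega$. Prescribe $\omega_n$ arbitrarily for $|n|\leq k$, and choose the other $\omega_n$ independently and uniformly from $\{0,1\}^d$. Let $\mu_m$ be the distribution of $S^m(x+z(\omega))$. For a row vector $\xi\in\ZZ^d$, independence and the inequality $|\cos\pi t|\leq e^{-\|t\|^2}$ give
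\begin{equation}\label{eqnFourier}
|\widehat{\mu}_m(\xi)|=\prod_{|n|>k}\prod_{i=1}^d\bigl|\cos\bigl(\pi(\xi PS^mA^n)_i\bigr)\bigr|
\leq\exp\bigl((2k+1)d-\ell(\xi PS^m)\bigr).
\end{equation}
If $\xi\neq0$, then $\xi P\neq0$ by \eqref{eqnRational}. A finite union of sets of density zero has density zero. So for each $j\geq1$, Lemma~\ref{lemmDigits} provides $m_j$ such that $\ell(\xi PS^{m_j})>j$ whenever $0<|\xi|\leq j$. By \eqref{eqnFourier} and Weyl's criterion, $\mu_{m_j}$ converges to Haar measure. In particular $\mu_{m_j}(U)>0$ for some $j$, which proves the claim.

By Baire's theorem, some $\omega$ lies in $\Omega(S,U)$ for all $S\in\cS$ and all $U$ in a countable base. This proves Proposition~\ref{propDense}.\qed

\section{Hausdorff dimension from small corrections}\label{secDim}

We use the following form of the standard upper bound for the dimension of a product (compare \cite[Chapter~7]{Fa}).

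\begin{lemm}\label{lemmProduct}
Let $E$ be a subset of a compact Riemannian manifold $X$, and let $M\geq1$ and $0<\lambda<1$. Let $Z$ be a metric space which, for all large $n$, can be covered by $O(M^n)$ sets of diameter $O(\lambda^n)$. If there is a Lipschitz map from $Z\times E$ onto $X$, then
\[
\dim E\geq\dim X-\eta,\qquad\text{where }\eta=\frac{\log M}{\log(1/\lambda)}.
\]
\end{lemm}

\begin{proof}
Given $s>\dim E$, cover $E$ by balls $B_j$ of arbitrarily small radii $\delta_j$ with $\sum\delta_j^s\leq1$. The image of $Z\times(B_j\cap E)$ is covered by $O(\delta_j^{-\eta})$ sets of diameter $O(\delta_j)$. Hence $X$ has finite $(s+\eta)$-dimensional Hausdorff measure.
\end{proof}

\subsection{Proof of Theorems~\ref{thmAut} and~\ref{thmEnd} and Corollary~\ref{coroAut}}
It suffices to show that
\[
E=ND(T)\cap\bigcap_{S\in\cS}D(S)
\]
has dimension $d$. Since $P\neq0$ by \eqref{eqnRational}, there is a vector $v=T^{-i}Pu$ with $u\in\ZZ^d$, $i\geq0$ and $0<|v|<1$. Put $r=\|v\|/4>0$ and $F=P\{0,1\}^d\cup\{v\}$. Note that $0\in F$. By \eqref{eqnHomoclinic} there is $C_1$ such that $\|T^nf\|\leq C_1\theta^{|n|}$ for all $f\in F$ and $n\in\ZZ$. Take any $N$ so large that
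\begin{equation}\label{eqnN}
C_1\sum_{i\neq0}\theta^{|i|N}\leq r,
\end{equation}
and let
\[
Z=\Bigl\{\sum_{j\in\ZZ}T^{jN}f_j\Bigm| f_j\in F\Bigr\}\subset\TT^d.
\]

We claim that $x+Z$ meets $E$ for every $x\in\TT^d$. Let $J$ be the set of all odd integers if $T$ is an automorphism, and the set of positive odd integers otherwise. Put $f_{-j}=v$ if $j\in J$ and $\|T^{jN}x\|<2r$, and put $f_{-j}=0$ for all other odd $j$. Then
\[
\|T^{jN}x+f_{-j}\|\geq2r\qquad(j\in J).
\]
Apply Proposition~\ref{propDense} to the point $x+\sum_{j\text{ odd}}T^{jN}f_j$. It supplies the remaining digits $f_{2n}=P\omega_n$ in such a way that
\[
y=x+\sum_{j\in\ZZ}T^{jN}f_j
\]
lies in $D(S)$ for all $S\in\cS$. For $j\in J$, we have by \eqref{eqnN}
\[
\|T^{jN}y\|=\Bigl\|T^{jN}x+f_{-j}+\sum_{i\neq0}T^{iN}f_{i-j}\Bigr\|\geq r.
\]
Every point of the $T$-orbit of $y$ is mapped to one of these points $T^{jN}y$ in at most $2N$ steps. The whole orbit therefore stays at distance at least $r|T|^{-2N}$ from $0$. Thus $y\in E$, as claimed.

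By the claim, $(z,y)\mapsto y-z$ maps $Z\times E$ onto $\TT^d$. Fixing the digits $f_j$ with $|j|\leq n$ covers $Z$ by at most $(2^d+1)^{2n+1}$ sets of diameter $O(\theta^{Nn})$. Lemma~\ref{lemmProduct} gives
\[
\dim E\geq d-\frac{2\log(2^d+1)}{N\log(1/\theta)}.
\]
Letting $N\to\infty$ completes the proof.\qed

\section{The Lie group case}\label{secLie}

We again correct an arbitrary point within a set of small dimension. The corrections are now chosen one after another, and minimality of horospherical subgroups takes the place of Fourier analysis.

Let $G$, $X$ and $a=\exp H$ be as in Theorem~\ref{thmLie}. A right-invariant Riemannian metric on $G$ descends to $X$ and satisfies
\begin{equation}\label{eqnMove}
\dist\bigl(g\exp(Y)x,\,gx\bigr)\leq|\Ad(g)Y|
\end{equation}
for $g\in G$, $Y\in\g$ and $x$ in $X$ or in $G$. Since $X$ is compact and $\Gamma$ is discrete, we may scale the metric so that, for some $r>0$,
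\begin{equation}\label{eqnPush}
\dist(\exp(Y)x,x)\geq4r\qquad(x\in X,\ |Y|=1).
\end{equation}

\subsection{Two kinds of directions}
Let $\fa$ be a maximal $\RR$-diagonalizable subalgebra of $\g$. For $L\in\fa$, let $\fw_L$ be the sum of the root spaces of the roots $\beta$ with $\beta(L)>0$. The first lemma is classical (see \cite{Ve} for unique ergodicity). We recall its proof by the Mautner phenomenon and Margulis's thickening argument.

\begin{lemm}\label{lemmHoro}
Suppose that $L\in\fa$ has a nonzero component in every simple ideal. Then $c=\exp L$ is ergodic on $X$. Moreover, for every nonempty open $U\subset X$ there is a finite set $F\subset\fw_L$ such that $\exp(F)x$ meets $U$ for all $x\in X$.
\end{lemm}

\begin{proof}
A $c$-invariant function in $L^2(X)$ is fixed by every element that is contracted to the identity under conjugation by $c$ or by $c^{-1}$. The subalgebra generated by $\fw_L$ and $\fw_{-L}$ is normalized by the centralizer of $L$, so it is an ideal. It meets each simple ideal nontrivially, so it equals $\g$. Hence the function is constant. The same argument shows that $(c,\dots,c)$ is ergodic on each power $X^k$.

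Fix $p\in X$ and $\varepsilon>0$. Consider the products $\exp(Y')\exp(Y)$, where $Y\in\fw_L$, and $Y'$ lies in the sum of the other eigenspaces of $\ad L$ and satisfies $|\Ad(c^n)Y'|<\varepsilon$ for all $n\geq0$. They form a neighborhood $O$ of the identity. By compactness there are balls $B_1,\dots,B_k$ such that each set $Oy$, $y\in X$, contains one of them. By ergodicity on $X^k$, there is $n\geq0$ such that every $c^nB_i$ meets $B(p,\varepsilon)$. So for any $x$ the set $c^nOc^{-n}x$ meets $B(p,\varepsilon)$, and hence $\exp(\fw_L)x$ meets $B(p,2\varepsilon)$. Thus $\exp(\fw_L)x$ is dense for every $x$. The open sets $\exp(-Y)U$, $Y\in\fw_L$, therefore cover $X$, and we take a finite subcover.
\end{proof}

The next lemma separates the directions used to steer the $a$-orbit from those used to steer the $b$-orbit.

\begin{lemm}\label{lemmRoots}
Let $H,K\in\fa$ have linearly independent components in every simple ideal. After possibly replacing $K$ by $-K$, there are a root $\alpha$, a number $\rho>0$ and an element $L$ as in Lemma~\ref{lemmHoro} such that
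\begin{enumerate}
\item[(a)] $0\leq\rho\,\alpha(K)<2\alpha(H)$;
\item[(b)] $\rho\,\beta(K)>\max\{2\beta(H),-\beta(H)\}$ for every root $\beta$ with $\beta(L)>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $s\geq0$ be the least value of $|\beta(K)/\beta(H)|$ over the roots with $\beta(H)\neq0$, attained at $\alpha$. Changing the signs of $\alpha$ and $K$ if needed, we have $\alpha(H)>0$ and $\alpha(K)=s\alpha(H)$. Put $L=K-sH$. By linear independence it has a nonzero component in every simple ideal.

Suppose that $\beta(L)>0$. The affine function $t\mapsto\beta(K-tH)$ is positive at $s$ and has no zero with $|t|<s$, so it is also positive at $-s/2$. Hence, for $\sigma$ slightly larger than $s$, all these functions are positive at $\sigma$ and at $-\sigma/2$. Take $\rho=2/\sigma$.
\end{proof}

Finally, observe that $D(c^q)=D(c)$ for $c$ as in Lemma~\ref{lemmHoro} and $q\geq1$. Indeed, a proper orbit closure of $c^q$ is null by ergodicity, and the corresponding orbit closure of $c$ is a union of $q$ translates of it.

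\subsection{Proof of Theorem~\ref{thmLie} and Corollary~\ref{coroLie}}
Put $E=ND(a)\cap\bigcap_{b\in\mathcal B}D(b)$ and fix $x_0\in X$. In this section $\theta=e^{-\kappa}$, where $\kappa$ is the least positive eigenvalue of $\ad H$. Take any $N$ with $\sum_{i\neq0}\theta^{|i|N}\leq r/2$.

\subsubsection{Choice of times}
List as $(b_k,p_k,\varepsilon_k)$, $k\geq1$, all triples formed by an element of $\mathcal B$, a point of a fixed countable dense subset of $X$, and a positive rational number. Apply Lemma~\ref{lemmRoots} to $a$ and $b_k$ to get $\alpha_k$, $\rho_k$ and $L_k$. This may replace $b_k$ by its inverse, which does not change $D(b_k)$. Let $Y_k^\pm$ be unit vectors in the root spaces of $\pm\alpha_k$. Let $F_k\subset\fw_{L_k}$ be given by Lemma~\ref{lemmHoro} for the ball $B(p_k,\varepsilon_k)$.

We choose integers $0=n_0<n_1<\cdots$ inductively and write $g_k=b_k^{\lfloor\rho_kNn_k\rfloor}$. Given the earlier choices, put
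\[
\delta_k=2^{-k}\min\Bigl(\bigl\{r/2,\ \theta^{Nn_{k-1}}\bigr\}\cup\bigl\{\varepsilon_j/|\Ad(g_j)|\bigm| 1\leq j<k\bigr\}\Bigr).
\]
Then take $n_k$ so large that
\begin{gather}
|\Ad(a^tg_k^{-1})Y|\leq\delta_k\qquad(Y\in F_k,\ -Nn_k\leq t\leq2Nn_k),\label{eqnC1}\\
\sum_{n>n_k}\Bigl(|\Ad(g_ka^{-2Nn})Y_k^+|+|\Ad(g_ka^{Nn})Y_k^-|\Bigr)\leq\varepsilon_k,\label{eqnC2}\\
2\sum_{n>n_k}\theta^{Nn}\leq\delta_k\qquad\text{and}\qquad\prod_{j\leq k+1}\#F_j\leq2^{n_k}.\label{eqnC3}
\end{gather}
This is possible because, for $b_k=\exp K$, the map $\Ad(a^tb_k^m)$ multiplies the root space of $\beta$ by $e^{t\beta(H)+m\beta(K)}$. Thus the left side of \eqref{eqnC1} is exponentially small in $n_k$ by Lemma~\ref{lemmRoots}(b), and that of \eqref{eqnC2} by Lemma~\ref{lemmRoots}(a).

\subsubsection{Correcting a point}
A \textit{move} by $Y\in\g$ replaces the current point $y$ by $\exp(Y)y$, and its \textit{length} is $|Y|$. Start from any $x\in X$. Stage $k$, for $k=1,2,\dots$, consists of the following moves.
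\begin{itemize}
\item A \textit{hitting move} by $\Ad(g_k^{-1})Y$, with $Y\in F_k$ chosen so that afterwards $g_ky\in B(p_k,\varepsilon_k)$.
\item For $n=n_k+1,\dots,n_{k+1}$ in turn, two \textit{avoiding moves} of index $n$, one for each of the times $t=2Nn$ and $t=-Nn$. The move for $t$ is by $0$ or by $\Ad(a^{-t})Y_k^{\pm}$, where the sign is that of $t$. By \eqref{eqnPush} we can choose it so that afterwards $\dist(a^ty,x_0)\geq2r$.
\end{itemize}
The hitting move of stage $k$ has length at most $\delta_k$, and an avoiding move of index $n$ has length at most $\theta^{Nn}$. So the product of the moves converges to some $g\in G$. We show that $gx\in E$, using \eqref{eqnMove} to bound the effect of later moves.

Consider a time $t$ for which the avoiding move has been made. A later avoiding move, for the time $t'$, displaces $a^ty$ by at most $\theta^{|t-t'|}$. This is because $t'>t$ if that move uses some $Y_j^+$, and $t'<t$ if it uses some $Y_j^-$. The times are distinct multiples of $N$, so these displacements total at most $r/2$. By \eqref{eqnC1}, the later hitting moves contribute at most $\sum_j\delta_j\leq r/2$. Hence $\dist(a^tgx,x_0)\geq r$. This holds for all but finitely many multiples $t$ of $2N$, so $gx\in ND(a^{2N})=ND(a)$.

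Next consider $g_ky$ after the hitting move of stage $k$. The rest of that stage displaces it by at most $\varepsilon_k$, by \eqref{eqnC2}. By \eqref{eqnC3}, the moves of all later stages have total length at most
\[
\delta_{k+1}+\sum_{j>k}\delta_j\leq\varepsilon_k/|\Ad(g_k)|,
\]
so they too displace it by at most $\varepsilon_k$. Hence $g_kgx\in B(p_k,3\varepsilon_k)$ for every $k$, and $gx\in D(b)$ for every $b\in\mathcal B$.

\subsubsection{Counting the corrections}
The finite list of options for each move does not depend on $x$. Let $Z\subset G$ be the set of infinite products obtained from all possible choices of these options. The total length of the moves is uniformly bounded, so $Z$ and all subproducts lie in one compact set. By \eqref{eqnMove}, deleting a move of length $\delta$ therefore changes a product by $O(\delta)$.

Suppose that $n_k\leq n<n_{k+1}$ with $k\geq1$. Delete the avoiding moves of index greater than $n$, and the hitting moves of the stages $j\geq k+2$. For these stages $\delta_j\leq2^{-j}\theta^{Nn}$, so each product changes by $O(\theta^{Nn})$. By \eqref{eqnC3}, at most $4^n2^{n_k}\leq8^n$ products remain.

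We have shown that the Lipschitz map $(g,y)\mapsto g^{-1}y$ takes $Z\times E$ onto $X$, and that $Z$ is covered by $8^n$ sets of diameter $O(\theta^{Nn})$. Lemma~\ref{lemmProduct} gives
\[
\dim E\geq\dim X-\frac{\log8}{\kappa N}.
\]
Letting $N\to\infty$ proves Corollary~\ref{coroLie}, and Theorem~\ref{thmLie} is the case $\mathcal B=\{b\}$.\qed

\end{document}
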